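\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\spann}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Special projections of the Veronese threefold\\ and pencils of binary quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}
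\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Jelisiejew, Kapustka and Kapustka
which relates cubics through a projection of $v_2(\PP^3)$ to $\PP^6$, smoothable
schemes of length $8$, and Cremona transformations of $\PP^6$. Linear algebra
shows that every special center of projection comes from two binary quintics.
The cubics and the Cremona transformations are read off from this normal form.
\end{abstract}
{\small\textbf{MSc classes:} primary: 14N05, 14E07, 14C05.}

\section{Introduction}

The purpose of this note is to explain by one normal form why the following
three phenomena occur for the same nets of quadrics in four variables:
\begin{itemize}
\item the apolar scheme of the net is smoothable,
\item the projection of $v_2(\PP^3)$ from the net lies on a cubic,
\item this projection comes from a Cremona transformation of $\PP^6$.
\end{itemize}
Let $\kk$ be an algebraically closed field of characteristic $\neq 2,3$, and let
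$V=\kk^4$. For a three-dimensional subspace $L\subset\Sym^2V$, called a
\emph{net}, we write $\pi_L$ for the projection of $\PP(\Sym^2V)$ from $\PP(L)$.
The Veronese embedding is $v_2\colon\PP(V)\to\PP(\Sym^2V)$, and $\Pf(L)$ is the
Pfaffian recalled in Subsection~\ref{ssec:pf}.

\begin{thm}\label{thm:main}
Let $L$ be a net such that $\pi_L\circ v_2$ is a closed embedding, with image
$X_L\subset\PP^6$. The following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{c:cremona} The map $\pi_L\circ v_2$ is the restriction to a linear
$\PP^3$ of a Cremona transformation of $\PP^6$ of type $(2,4)$ whose base locus
is a rational octic surface, or it is a limit of such restrictions.
\item\label{c:one} Some cubic hypersurface contains $X_L$.
\item\label{c:three} Three linearly independent cubics vanish on $X_L$.
\item\label{c:smooth} The scheme $\Spec\Apolar(L)$ is smoothable.
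\item\label{c:partials} There is $F\in\Sym^3V$ with three partial derivatives
spanning $L$.
\item\label{c:pf} $\Pf(L)=0$.
\item\label{c:normal} There are a twisted cubic in $\PP(V)$, with parameter
$(s:t)$, and binary quintics $f_1,f_2$ such that $L^\perp$ consists of the
quadrics whose restrictions to the curve lie in $\spann{sf_1,tf_1,sf_2,tf_2}$.
\end{enumerate}
The closed subset $D=\{\Pf=0\}$ of $\Gr(3,\Sym^2V)$ is an irreducible
hypersurface. Whenever the conditions hold, the space of cubics vanishing on
$X_L$ has dimension exactly three. For general $L\in D$ it is spanned by Segre
cubics.
\end{thm}

Without \ref{c:pf} and \ref{c:normal}, and with the exact dimension asserted
only for general $L$, this is \cite[Theorem~1]{JKK}. We know of no other proof
than the one given there. It starts from the description of the smoothable
divisor by Cartwright, Erman, Velasco and Viray \cite{CEVV}. It then uses Gale
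duality and the extension of eight points of $\PP^4$ to ten arithmetically
Gorenstein points \cite{EP}, the Cremona transformations of $\PP^4$ attached to a
pencil of elliptic quintics \cite{CK}, and an extension of divisors on scrolls.
Its degree count needs the fact that a general $X_L$ lies on no cubic, which is
stated there without proof.

None of these results is assumed here. If $\Pf(L)=0$, the kernel of the
underlying skew form is a pencil of injective maps $L\to V^\vee$. Putting this
pencil in Kronecker form turns $L$ into a net of Hankel matrices, which
gives~\ref{c:normal}. In these coordinates $L^\perp$ is spanned by the minors of
a $2\times3$ matrix $M$ and the entries of a product $MN$, which are the
equations of an octic surface. Moreover, each squarefree member of the pencil
$\spann{f_1,f_2}$ gives five points of $\PP^3$, hence a Segre cubic.

Several ingredients are due to others. The Pfaffian and its relation
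to~\ref{c:partials} go back to Salmon and Toeplitz; see \cite{Toe, Ott, CEVV}.
A twisted cubic with a pencil of quintuples is classically attached to a general
net with vanishing Pfaffian, through its polar pentahedra; see Edge
\cite{Edge42, Edge80}. Our contribution is to derive this structure directly from
the kernel, for every net in the theorem, and to deduce the other conditions
from it. The equivalence of \ref{c:smooth} and \ref{c:pf} is
\cite[Theorem~1.3]{CEVV}, and our Proposition~\ref{prop:smoothpf} follows the
idea of \cite[Section~5]{CEVV}. The count $36=3(2+10)$ and
Lemma~\ref{lem:secant} are taken from \cite{JKK}. The octic Cremona
transformations are those of \cite{ST, HKS}. We prove all that we use from these
sources.

Section~\ref{sec:prelim} fixes notation and recalls two classical constructions.
In Subsection~\ref{ssec:normal} we prove
\ref{c:partials}$\Leftrightarrow$\ref{c:pf}$\Rightarrow$\ref{c:normal}. In
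Subsection~\ref{ssec:cycle} we prove
\ref{c:normal}$\Rightarrow$\ref{c:cremona}$\Rightarrow$\ref{c:smooth}$\Rightarrow$\ref{c:pf}.
Subsection~\ref{ssec:cubics} treats the cubics and completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nets and apolarity}

The ring $S=\Sym V^\vee$ acts on $\Sym V$ by differentiation, written $\circ$. We
regard $q\in\Sym^2V$ as the symmetric bilinear form $q(x,x')=(xx')\circ q$ on
$S_1$. For $L\in\Gr:=\Gr(3,\Sym^2V)$ we always write $W=L^\perp\subset S_2$. This
is the seven-dimensional space of quadrics defining $\pi_L\circ v_2$.

The secant variety of $v_2(\PP(V))$ consists of the forms of rank at most two.
It is the image of the two-to-one product map
$\PP(V)\times\PP(V)\to\PP(\Sym^2V)$, so it has dimension $6$ and degree
$\frac12\binom63=10$. The planes $\PP(L)$ meeting it form a prime divisor
$E\subset\Gr$ of Pl\"ucker degree $10$, defined by its Chow form. The hypothesis
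of Theorem~\ref{thm:main} says that $L$ lies in $U:=\Gr\setminus E$, that is,
\emph{every nonzero member of $L$ has rank at least three}.

The algebras $A_L=S/(W+S_{\geq3})$ have length $8$ and form a flat family over
$\Gr$. A finite subscheme of $V$ is \emph{smoothable} if it lies in the closure
of the reduced subschemes in the Hilbert scheme. So smoothability of $\Spec A_L$
is a closed condition on $L$. Recall that $\Apolar(L)=S/\Ann(L)$.

\begin{lem}\label{lem:U}
Let $L\in U$.
\begin{enumerate}[label=(\roman*)]
\item For $0\ne x\in S_1$, the space $\{q\in L: q(x,\cdot)=0\}$ has dimension at
most one.
\item $\Apolar(L)=A_L=S/(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
A pencil of forms on the three-dimensional space $S_1/\kk x$ has a member of rank
at most two. This proves (i). In particular no linear form annihilates $L$, so
$\Apolar(L)=A_L$.

It remains to see that $WS_1=S_3$. Let $F\in\Sym^3V$ be annihilated by $WS_1$.
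Then $S_1\circ F\subset L$, so $x\circ F=0$ for some $0\neq x\in S_1$. This $x$
lies in the kernel of every partial derivative of $F$. By (i) the partials span
at most a line, so $F$ is a cube. Its partials then have rank at most one, and
therefore $F=0$.
\end{proof}

\subsection{The Pfaffian}\label{ssec:pf}

For a basis $q_0,q_1,q_2$ of $L$, define an alternating form on the
$12$-dimensional space $S_1^{\oplus3}$ by
\begin{equation}\label{eq:omega}
\Omega(v,w)=\sum_{(i,j,l)}\sgn(i,j,l)\,q_i(v_j,w_l),
\end{equation}
the sum being over the permutations of $(0,1,2)$. Let $\Pf(L)$ be its Pfaffian.
It has degree six in the $q_i$, and a change $g$ of basis of $L$ multiplies it by
$(\det g)^2$. Thus $\Pf$ is a section of $\OO_{\Gr}(2)$, and $D$ denotes its zero
scheme. Identifying $v$ with the map $q_i\mapsto v_i$, the kernel of $\Omega$ is
\[
K=\{\varphi\in\Hom(L,S_1):\ q(\varphi(q'),\cdot)=q'(\varphi(q),\cdot)
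\text{ for all }q,q'\in L\}.
\]
Its dimension is even, and $\Pf(L)=0$ if and only if $K\neq0$.

\subsection{Segre cubics and octic surfaces}\label{ssec:classical}

The \emph{Segre cubic} is the threefold $\sum\xi_i=\sum\xi_i^3=0$ in $\PP^5$. It
is singular only at the ten points where $\xi_1^2=\dots=\xi_6^2$. As in
\cite{JKK}, a cone over it in $\PP^6$ is also called a Segre cubic. Taking
$u_1,u_2,u_3$ to be the pairwise sums of $\xi_1,\xi_2,\xi_3$, and $u_4,u_5,u_6$
those of $-\xi_4,-\xi_5,-\xi_6$, its equations become
\begin{equation}\label{eq:segre}
u_1+u_2+u_3=u_4+u_5+u_6,\qquad u_1u_2u_3=u_4u_5u_6.
\end{equation}
\emph{The quadrics through five points of $\PP^3$ in general linear position map
$\PP^3$ into a Segre cubic.} Indeed, in coordinates $a,b,c,d$ we may take the
four coordinate points and $(1:1:1:1)$. The five-dimensional space of quadrics
through them is spanned by
\[
b(a-d),\quad c(b-d),\quad a(c-d),\quad c(a-d),\quad a(b-d),\quad b(c-d),
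\]
and these satisfy \eqref{eq:segre}.

The next lemma is the description of octic Cremona transformations from
\cite[Section~3]{HKS}, which is also an input of \cite{JKK}. It plays no role
except in Condition~\ref{c:cremona}. We include a proof to cover positive
characteristic.

\begin{lem}\label{lem:octic}
Let $M$ and $N$ be general matrices of linear forms on $\PP^6$, of sizes
$2\times3$ and $3\times2$. The three maximal minors of $M$ and the four entries
of $MN$ define a Cremona transformation of type $(2,4)$. Its base scheme is a
smooth octic surface, the image of $\PP^2$ under the quartics through eight
points.
\end{lem}
\begin{proof}
Let $\PP^{11}$ parametrize pairs $(M,N)$ of scalar matrices, with rows $m_1,m_2$
of $M$ and columns $n_1,n_2$ of $N$. Our map is the restriction of
$\Phi(M,N)=(m_1\times m_2,\,MN)$ to a general $\PP^6\subset\PP^{11}$.

The base points of $\Phi$ are the pairs with $M=up^T$ and $p^TN=0$ for some
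$u\in\kk^2$ and $p\in\PP^2$. They form an irreducible set of dimension $7$. The
base scheme is smooth where $M\ne0$ (solve for $N$) and where $N$ has rank two
(solve for $M$). Its remaining points form a threefold, which $\PP^6$ avoids. By
Bertini's theorems the base scheme $\Sigma$ in $\PP^6$ is a smooth irreducible
surface.

Take as coordinates on $\PP^6$ the entries of $M$ and one more form $\eta$. With
$M=up^T$, the condition $p^TN=0$ is a pair of linear equations in $u_1,u_2,\eta$,
whose coefficients are general forms in $p$ of degrees $2,2,1$. The signed minors
$g_1,g_2,h$ of this system have degrees $3,3,4$. By the Hilbert--Burch theorem
they generate the ideal of a scheme of length eight. This scheme is reduced,
since it is so for a general matrix of the shape
$\left(\begin{smallmatrix}*&0&*\\0&*&*\end{smallmatrix}\right)$. By Cramer's rule
the quartics $g_ip_j,h$ parametrize $\Sigma$. They do so birationally, because
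$M$ determines $p$. Hence $\deg\Sigma=16-8=8$.

Now fix a point $(y:z)$ of the target with $y\ne0$. Since
$(m_1\times m_2)\times n=(m_1\cdot n)m_2-(m_2\cdot n)m_1$, the fiber of $\Phi$
over it is the open part $m_1\times m_2\neq0$ of the linear space
\[
m_i\cdot y=0,\qquad y\times n_j=z_{1j}m_2-z_{2j}m_1\qquad(i,j=1,2).
\]
Here each $m_i$ is arbitrary in $y^\perp$, and then each $n_j$ is determined
modulo $\kk y$. So these spaces form a subbundle $\mathcal F\subset\OO^{12}$ of
rank six over $\{y\neq0\}$. It is built from two copies each of $y^\perp$ and
$\kk y$, so $c_1(\mathcal F)=-4$. The five general equations of $\PP^6$ give a
map $\mathcal F\to\OO^5$. As $\mathcal F^\vee$ is globally generated, this map is
surjective outside codimension two, with kernel $\OO(-4)$. Thus a general fiber
meets $\PP^6$ in a single point, whose coordinates are quartics in $(y,z)$
without a common factor. They define the inverse map.
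\end{proof}

\section{Projections of $v_2(\PP^3)$}

\subsection{Nets with vanishing Pfaffian}\label{ssec:normal}

\begin{lem}\label{lem:inj}
If $L\in U$, then every nonzero $\varphi\in K$ is injective, and $\dim K$ is $0$
or $2$.
\end{lem}
\begin{proof}
By the definition of $K$, every $q\in\ker\varphi$ has $\varphi(L)$ in its kernel.
Lemma~\ref{lem:U}(i) gives $\dim\ker\varphi\le1$. If equality held, a nonzero
member of $L$ would have a kernel of dimension at least two, contrary to
$L\in U$. The non-injective maps have codimension two in $\PP(\Hom(L,S_1))$ and
miss $\PP(K)$, so $\dim K\le2$.
\end{proof}

\begin{prop}\label{prop:salmon}
For $L\in U$, Conditions \ref{c:partials} and \ref{c:pf} are equivalent.
\end{prop}
\begin{proof}
If $q_i=v_i\circ F$, then $q_i\mapsto v_i$ is a nonzero element of $K$.
Conversely, let $0\ne\varphi\in K$. By Lemma~\ref{lem:inj} we can choose
variables in which $\varphi(q_0),\varphi(q_1),\varphi(q_2)$ are three of the
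partial derivatives, say $\partial_0,\partial_1,\partial_2$. Then
$\partial_jq_i=\partial_iq_j$, and integration gives a cubic $F$ with
$\partial_iF=q_i$. Only the denominators $2$ and $3$ occur.
\end{proof}

Let $B_n=\kk[s,t]_n$. A basis $x_0,\dots,x_3$ of $S_1$ identifies $S_1$ with
$B_3$ by $x_j\mapsto s^{3-j}t^j$, and so defines a twisted cubic in $\PP(V)$.
Restriction to this curve is a surjection $\rho\colon S_2\to B_6$, whose kernel
is spanned by the maximal minors of
\[
M=\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\end{pmatrix}.
\]
Condition~\ref{c:normal} says that, for some basis and some $f_1,f_2\in B_5$,
\begin{equation}\label{eq:normal}
W=\rho^{-1}\spann{sf_1,tf_1,sf_2,tf_2}.
\end{equation}
The following proposition is the main step of the proof.

\begin{prop}\label{prop:normal}
Let $L\in U$ and $\Pf(L)=0$. Then $W$ has the form \eqref{eq:normal}, and the
differential of $\Pf$ at $L$ is nonzero.
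\end{prop}
\begin{proof}
Let $\varphi,\psi$ be a basis of $K$. We first put this pencil in Kronecker form.
No nonzero subspace $L'\subset L$ satisfies $\psi(L')\subset\varphi(L')$, since
an eigenvector of $\varphi^{-1}\psi$ on $L'$ would contradict
Lemma~\ref{lem:inj}. The equations
\[
\psi(q_0)=\varphi(q_1),\qquad \psi(q_1)=\varphi(q_2)
\]
are eight linear conditions on $(q_0,q_1,q_2)\in L^{\oplus3}$, so they have a
nonzero solution. Injectivity of $\varphi$ gives $q_0\ne0$. Taking
$L'=\spann{q_0}$, $\spann{q_0,q_1}$ and $L$ in turn shows that $q_0,q_1,q_2$ is a
basis of $L$ and that $\psi(q_2)\notin\varphi(L)$. Hence $S_1$ has a basis
$x_0,\dots,x_3$ with
\[
\varphi(q_i)=x_i,\qquad\psi(q_i)=x_{i+1}\qquad(i=0,1,2).
\]

For $i\le1$ and $j\le2$, the conditions $\psi\in K$ and $\varphi\in K$ give
\[
q_i(x_{j+1},\cdot)=q_j(x_{i+1},\cdot)=q_{i+1}(x_j,\cdot).
\]
So $q_i(x_j,x_l)$ is unchanged when a unit is moved between $i$ and $j$, and by
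symmetry also when one is moved between $i$ and $l$. It therefore depends only on
$i+j+l$. In other words, if we identify $S_1$ with $B_3$ as above and $L$ with
$B_2$ by $q_i\mapsto s^{2-i}t^i$, there is a linear functional $\lambda$ on $B_8$
with
\[
q(x,x')=\lambda(qxx').
\]
Thus $W=\{w\in S_2:\lambda(\rho(w)B_2)=0\}$.

The condition $\lambda(fB_3)=0$ imposes four equations on the six-dimensional
space $B_5$. Choose independent solutions $f_1,f_2$. Then $W$ contains the right
side of \eqref{eq:normal}, and equality follows once $sf_1,tf_1,sf_2,tf_2$ are
independent. If they are not, then $\spann{f_1,f_2}=gB_1$ for a quartic $g$, and
$\lambda(gB_4)=0$. Write $g=g_1g_2$ with $g_1,g_2\in B_2$. The nonzero member
$g_1$ of $L$ then has the two-dimensional space $g_2B_1$ in its kernel, contrary
to $L\in U$. This proves \eqref{eq:normal}.

Finally, the kernel of $\Omega$ is spanned by $v=(x_0,x_1,x_2)$ and
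$w=(x_1,x_2,x_3)$. So the derivative of the Pfaffian in a direction $\Omega'$ is
a nonzero constant times $\Omega'(v,w)$. Moving $q_2$ in the direction
$\delta\in\Sym^2V$ gives $\Omega'(v,w)=\delta(x_0,x_2)-\delta(x_1,x_1)$, which is
nonzero for suitable $\delta$.
\end{proof}

To write \eqref{eq:normal} in matrix form, choose a $3\times2$ matrix $N$ with
entries in $B_3=S_1$ such that $(s^2,st,t^2)\,N=(f_1,f_2)$. On the twisted cubic
the rows of $M$ are $s(s^2,st,t^2)$ and $t(s^2,st,t^2)$. Hence the $j$-th column
of $MN$ restricts to $(sf_j,tf_j)^T$, and
\begin{equation}\label{eq:MN}
W=\spann{\text{maximal minors of }M,\ \text{entries of }MN}.
\end{equation}

\subsection{Cremona transformations and smoothability}\label{ssec:cycle}

\begin{prop}\label{prop:cremona}
For $L\in U$ we have
\ref{c:normal}$\Rightarrow$\ref{c:cremona}$\Rightarrow$\ref{c:smooth}.
\end{prop}
\begin{proof}
Assume \ref{c:normal}. Regard the entries of $M$ and $N$ in \eqref{eq:MN} as
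linear forms on a $\PP^6$ containing $\PP(V)$. The pair $(M,N)$ is a limit of
general pairs, to which Lemma~\ref{lem:octic} applies. Restricting their seven
quadrics to $\PP(V)$ gives \ref{c:cremona}.

Assume \ref{c:cremona}. As $U$ is open and smoothability is closed, we may
suppose that $\pi_L\circ v_2$ is an actual restriction, and then that the
embedding $\PP(V)\subset\PP^6$ is general. A general $\PP^4\supset\PP(V)$ meets
the octic surface in a set $\Gamma$ of eight distinct points of
$\PP^4\setminus\PP(V)\cong V$. On this affine space the seven quadrics become
polynomials which vanish on $\Gamma$ and whose quadratic parts span $W$. So the
flat limit of $\tau\Gamma$ as $\tau\to0$ is a subscheme of length eight of
$\Spec S/(W)$. By Lemma~\ref{lem:U}(ii) it equals $\Spec\Apolar(L)$.
\end{proof}

\begin{prop}\label{prop:smoothpf}
If $L\in\Gr$ and $\Spec A_L$ is smoothable, then $\Pf(L)=0$.
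\end{prop}
\begin{proof}
Consider the quotients $A$ of $S$ of length eight for which $S_{\le1}\to A$ is
injective and $S_{\le2}\to A$ is surjective. They form an open subset of the
Hilbert scheme. The functionals $q$ on $A$ which kill $S_{\le1}$ give a net of
forms $q(x,x')=q(xx')$. This defines a morphism from the open subset to $\Gr$,
sending $A_L$ to $L$. So it is enough to show that $\Pf$ vanishes on the net of a
reduced $A$, the algebra of functions on eight points.

Write a basis of these functionals as $q_i(f)=\sum_pc_i(p)f(p)$, summing over the
eight points, and put $c(p)=(c_0(p),c_1(p),c_2(p))$. Then $\Omega$ is the
restriction to $S_1^{\oplus3}$ of the form
\[
\widetilde\Omega(v,w)=\sum_{(i,j,l)}\sgn(i,j,l)\,q_i(v_jw_l)
=\sum_p\det\big(c(p),v(p),w(p)\big)
\]
on $A^{\oplus3}$, which has rank at most $16$. Let $C\subset A^{\oplus3}$ be the
three-dimensional space of constants. It is orthogonal to
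$C\oplus S_1^{\oplus3}$, because the $q_i$ kill $S_{\le1}$. It meets the kernel
of $\widetilde\Omega$ trivially, because the vectors $c(p)$ are not all
proportional. Modulo that kernel, $C$ is thus an isotropic subspace of a
symplectic space of dimension at most $16$, and $\Omega$ is pulled back from
$C^\perp/C$. This space has dimension at most $16-6=10$, so $\Omega$ is
degenerate.
\end{proof}

Let $P$ be the set of triples consisting of a basis of $S_1$ and two quintics for
which \eqref{eq:normal} defines a net in $U$. It is open in
$\mathrm{GL}_4\times B_5\times B_5$.

\begin{corollary}\label{cor:D}
The scheme $D$ is a prime divisor of degree two. Its open subset $D\cap U$ is
dense and smooth, and is the image of $P$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:normal}, $\Pf$ is not identically zero and $D\cap U$ is
smooth. The prime divisor $E$ has degree $10>2$, so it is not a component of $D$.
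Hence $D\cap U$ is dense in $D$, and $D$ is reduced.
Propositions~\ref{prop:normal}--\ref{prop:smoothpf} show that $D\cap U$ is the
image of $P$, which is irreducible.
\end{proof}

\subsection{Cubic equations}\label{ssec:cubics}

The cubics vanishing on $X_L$ form the kernel of the multiplication map
\[
\mu_L\colon\Sym^3W\to S_6
\]
between two spaces of dimension $84$. This map is defined for all $L\in\Gr$, and
the dimension of its kernel is upper semicontinuous.

\begin{lem}\label{lem:segre}
For general $L\in D$, three linearly independent Segre cubics vanish on $X_L$.
Hence $\dim\ker\mu_L\ge3$ for all $L\in D$.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:D} we may assume \eqref{eq:normal}, with $f_1$, $f_2$ and
$f_3=f_1+f_2$ squarefree. The zeros of $f_j$ are five points of the twisted
cubic, so they are in general linear position. The quadrics through them form the
subspace $\rho^{-1}(f_jB_1)\subset W$. By \eqref{eq:MN}, the minors $y$ of $M$ and
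the columns $z_1,z_2$ of $MN$ are coordinates on $\PP^6$. The three subspaces
have bases $(y,z_1)$, $(y,z_2)$ and $(y,z_1+z_2)$.
Subsection~\ref{ssec:classical} therefore gives Segre cubics
\[
C_1(y,z_1),\qquad C_2(y,z_2),\qquad C_3(y,z_1+z_2)
\]
vanishing on $X_L$.

Suppose a linear relation among them involves $C_3$. Differentiate it once in a
variable of $z_1$ and once in a variable of $z_2$. This shows that all second
derivatives of $C_3(y,z)$ in $z$ vanish, so $C_3$ has degree at most one in $z$.
The threefold $\{C_3=0\}\subset\PP^4$ is then singular along the line $y=0$,
which is false. Up to signs the three quintics play symmetric roles, so no
relation involves $C_1$ or $C_2$ either.
\end{proof}

\begin{lem}\label{lem:secant}
For all $L\in E$ we have $\dim\ker\mu_L\ge3$.
\end{lem}
\begin{proof}
A general $L\in E$ contains a form of rank exactly two. In a suitable basis
$a,b,c,d$ of $S_1$, this means that $W\subset\spann{a^2,b^2}+(c,d)$. Then no
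element of the image of $\mu_L$ involves $a^5b$, $a^3b^3$ or $ab^5$.
\end{proof}

We also need one net for which $\mu_L$ is invertible. Klein's net (see
\cite{Edge47}) has enough symmetry to check this by hand.

\begin{lem}\label{lem:klein}
Let $a,b,c,d$ be a basis of $S_1$, and let $W$ be spanned by
\[
x=bc,\quad y=ca,\quad z=ab,\quad r=d^2,\quad
u=a^2-cd,\quad v=b^2-ad,\quad w=c^2-bd.
\]
Then $\mu_L$ is an isomorphism.
\end{lem}
\begin{proof}
Consider the graded $\kk[W]$-module $Q=S/\kk[W]$. We must show that $Q_6=0$. The
space $Q_2$ is spanned by
\[
e_1=[a^2]=[cd],\qquad e_2=[b^2]=[ad],\qquad e_3=[c^2]=[bd].
\]
The substitution $a\to b\to c\to a$ fixes $r$ and cyclically permutes each of
$(x,y,z)$, $(u,v,w)$ and $(e_1,e_2,e_3)$. The following relations hold in $Q_4$,
and so do their cyclic shifts:
\begin{equation}\label{eq:klein}
xe_1=0,\qquad ze_1=xe_2,\qquad ye_1=we_2=-ve_3,\qquad re_1=-ve_2.
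\end{equation}
Indeed, $xe_1=[yz]=0$ and $ze_1=[abcd]=xe_2$. Next,
$we_2=[ac^2d-zr]=ye_1$ and $ve_3=[x^2-ac^2d]=-ye_1$. Lastly,
$ve_2=[ab^2d-a^2d^2]=ze_3-re_1$, and $ze_3=0$ is a shift of the first relation.

Put $J=\spann{x,y,z,r}$. Modulo $JS_1$, the space $S_3$ is spanned by the shifts
of $a^3\equiv au$ and $a^2d\equiv du$. So $S_3=WS_1$, whence $Q_4=WQ_2$ and
$Q_6=WQ_4$. The last two relations in \eqref{eq:klein} and their shifts give
$WQ_2=JQ_2$. Therefore $Q_6=J^2Q_2$, and by symmetry it suffices to prove
$J^2e_1=0$.

We have $xe_1=0$. By \eqref{eq:klein}, $Je_1\subset We_2$, and $ye_2=0$, so
$yJe_1=0$. Three products remain:
\begin{gather*}
z^2e_1=zye_3=0,\qquad
r^2e_1=-vre_2=vwe_3=-wye_1=yze_2=0,\\
zre_1=-vze_2=-uve_3.
\end{gather*}
Finally $uve_3=-uwe_2=vwe_1=-uve_3$, so $uve_3=0$ because $2\ne0$ in $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:salmon}--\ref{prop:smoothpf} and Lemma~\ref{lem:U} give
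the equivalence of \ref{c:cremona}, \ref{c:smooth}, \ref{c:partials}, \ref{c:pf}
and \ref{c:normal}. Corollary~\ref{cor:D} shows that $D$ is irreducible.
Lemma~\ref{lem:segre} gives \ref{c:pf}$\Rightarrow$\ref{c:three}, and
\ref{c:three}$\Rightarrow$\ref{c:one} is clear.

The spaces $W$ form a bundle of rank $7$ on $\Gr$ with determinant $\OO(-1)$. So
$\det\mu$ is a section of $\OO(84\cdot3/7)=\OO(36)$, and it is nonzero by
Lemma~\ref{lem:klein}. The multiplicity of a determinant at a point is at least
the corank of the matrix there. By Lemmas~\ref{lem:segre} and~\ref{lem:secant},
$\det\mu$ thus vanishes to order at least three along both $D$ and $E$. Since
$3(2+10)=36$, we obtain
\[
\operatorname{div}(\det\mu)=3D+3E.
\]
On $U$ this gives \ref{c:one}$\Rightarrow$\ref{c:pf}. As $D\cap U$ is smooth,
$\det\mu$ has multiplicity exactly three at each of its points. Hence
$\dim\ker\mu_L=3$ for every $L\in D\cap U$. For general $L\in D$, the three Segre
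cubics of Lemma~\ref{lem:segre} are therefore a basis of $\ker\mu_L$.
\end{proof}

The conditions of the theorem cut out $D\cap U$ in $U$. Its closure $D$ is
exactly the set of all $L\in\Gr$ for which $\Spec A_L$ is smoothable, by
Proposition~\ref{prop:smoothpf} and because smoothability is a closed condition.

\small
\begin{thebibliography}{CEVV}

\bibitem[CEVV]{CEVV} D.~A. Cartwright, D.~Erman, M.~Velasco, B.~Viray,
\emph{Hilbert schemes of 8 points}, Algebra Number Theory 3 (2009), 763--795.

\bibitem[CK]{CK} B.~Crauder, S.~Katz, \emph{Cremona transformations with smooth
irreducible fundamental locus}, Amer. J. Math. 111 (1989).

\bibitem[E42]{Edge42} W.~L. Edge, \emph{Notes on a net of quadric surfaces: (V)
The pentahedral net}, Proc. London Math. Soc. (2) 47 (1942).

\bibitem[E47]{Edge47} W.~L. Edge, \emph{The Klein group in three dimensions},
Acta Math. 79 (1947).

\bibitem[E80]{Edge80} W.~L. Edge, \emph{A special polyhedral net of quadrics},
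J. London Math. Soc. (2) 22 (1980).

\bibitem[EP]{EP} D.~Eisenbud, S.~Popescu, \emph{The projective geometry of the
Gale transform}, J. Algebra 230 (2000), 127--173.

\bibitem[HKS]{HKS} K.~Hulek, S.~Katz, F.-O. Schreyer, \emph{Cremona
transformations and syzygies}, Math. Z. 209 (1992), 419--443.

\bibitem[JKK]{JKK} J.~Jelisiejew, G.~Kapustka, M.~Kapustka, \emph{Smoothable zero
dimensional schemes and special projections of algebraic varieties},
arXiv:1807.10373.

\bibitem[O]{Ott} G.~Ottaviani, \emph{Symplectic bundles on the plane, secant
varieties and L\"uroth quartics revisited}, arXiv:math/0702151.

\bibitem[ST]{ST} J.~G. Semple, J.~A. Tyrrell, \emph{The $T_{2,4}$ of $S_6$
defined by a rational surface ${}^3F^8$}, Proc. London Math. Soc. (3) 20 (1970),
205--221.

\bibitem[T]{Toe} E.~Toeplitz, \emph{Ueber ein Fl\"achennetz zweiter Ordnung},
Math. Ann. 11 (1877).

\end{thebibliography}

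\end{document}
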